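\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\supp{\operatorname{supp}}
\def\Ind{\operatorname{Ind}}
\def\Reg{\operatorname{Reg}}
\def\Ad{\operatorname{Ad}}
\def\Prim{\operatorname{Prim}}
\def\dashind{\operatorname{\!-Ind}}
\def\id{\textnormal{id}}
\def\rt{\textnormal{rt}}
\def\lt{\textnormal{lt}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\M{\mathcal{M}}
\def\E{\mathbb{E}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}

\begin{document}

\title[Regularity without freeness]{Regularity of induced representations\\
without freeness or local triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Raeburn's symmetric imprimitivity theorem \cite{rae} associates to commuting
free and proper actions of two groups $H$ and $K$ on a space $P$ a Morita
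equivalence $X$ between two crossed products; it contains the imprimitivity
theorems of Mackey, Rieffel and Green. Quigg and Spielberg \cite{qs} showed that
$X$ descends to the reduced crossed products. An Huef and Raeburn explained this
at the level of representations: the main theorem of \cite{hr} says that a
covariant representation which extends from the induced algebra to $C_0(P,C)$
is carried by $X$ to an explicit regular representation. They deduced that $X$
takes regular representations to regular representations when $P$ is a locally
trivial $H$-bundle.

The bimodule $X$ is available under much weaker hypotheses. Kasparov \cite{kas}
treated $C_0(P)$-algebras, and the reduced theory was extended to algebras $A$
with a possibly non-central map $C_0(P)\to M(A)$ in \cite{hrw,hkrw}. Buss and
Echterhoff \cite{be1,be2} then dealt with full crossed products and with actions
which are not free. These results compare norms and ideals; as far as we know,
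it has not been determined which of the induced representations are regular.

Here we find necessary and sufficient conditions for both conclusions of
\cite{hr}, in the setting of Buss and Echterhoff. Theorem~\ref{main} computes
the induced representation with no assumption of freeness or centrality, and
says exactly when it is regular. For $A=C_0(P,C)$, the conclusion of
\cite[Theorem~1]{hr} holds if and only if each stabiliser $H_p$ acts on $C$ in a
saturated way. Theorem~\ref{regreg} says exactly when regular representations
induce to regular representations for all coefficient algebras, and it follows
that local triviality is never needed (see Corollary~\ref{free}). None of this
uses any countability hypothesis.

For separable systems the criterion in Theorem~\ref{regreg} has a geometric
form (see Corollary~\ref{geometric}). This rests on a converse to the Mackey
machine which holds for arbitrary actions, proper or not: every irreducible
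representation of a separable crossed product $A\times_\alpha G$ is regular if
and only if $G$ acts freely on $\Prim A$ with $T_0$ orbit space (see
Theorem~\ref{glimm}). No type I hypothesis is made on $A$. What remains open is
recorded in Remarks~\ref{last}.

\subsection*{Notation}
Our conventions follow \cite{hr}. Haar measures are left invariant, crossed
products are full, representations are nondegenerate, and $\bar\mu$ is the
extension of $\mu$ to the multiplier algebra. Given a system $(A,G,\alpha)$ and
a representation $\pi$ of $A$, we write $\Reg\pi$ for the representation
$\widetilde\pi\times\rho$ on $L^2(G,\H_\pi)$, where
\[
(\widetilde\pi(a)\xi)(s)=\pi(\alpha_s(a))\xi(s),\qquad
(\rho_t\xi)(s)=\Delta_G(t)^{1/2}\xi(st).
\]
A representation is \emph{regular} if it is equivalent to some $\Reg\pi$. By the
imprimitivity theorem \cite[Theorem~6]{green}, a covariant representation
$(\mu,U)$ is regular if and only if it has a \emph{system of imprimitivity},
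that is, a representation $M:C_0(G)\to\mu(A)'$ with
$U_sM(f)U_s^*=M(\lt_sf)$. We call $(\mu,U)$ \emph{centrally regular} if $M$ can
be chosen with values in the centre of $\mu(A)''$.

Let $\lambda$ be the left-regular representation of $G$, and for
$\Pi=\mu\times U$ put $\Pi\otimes\lambda:=(\mu\otimes1)\times(U\otimes\lambda)$.
The unitary $F$ on $L^2(G,\H_\pi\otimes L^2(G))$ given by
$(F\zeta)(s)=(1\otimes\lambda_s)\zeta(s)$ intertwines $(\Reg\pi)\otimes\lambda$
with $(\Reg\pi)\otimes1$. If $J$ is an ideal, the \emph{$J$-part} of a
representation $\Pi$ is its restriction to the closed span of $\Pi(J)\H_\Pi$,
and $\Pi$ \emph{lives on $J$} if it equals its $J$-part.

\section{The Main Theorem}

Let $H$ and $K$ be locally compact groups with commuting proper actions on the
left and right of a locally compact space $P$. Let $\alpha$ and $\beta$ be
commuting actions of $H$ and $K$ on a $C^*$-algebra $A$, and let
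$\phi:C_0(P)\to M(A)$ be a nondegenerate homomorphism which carries $\lt$ to
$\alpha$ and $\rt$ to $\beta$. We usually suppress $\phi$, and we put
$A_c:=C_c(P)AC_c(P)$.

We need the following facts from \cite[\S2]{be1}. For $x\in A_c$ the integrals
$\E^K(x):=\int_K\beta_t(x)\,dt$ and $\E^H(x):=\int_H\alpha_s(x)\,ds$ define
multipliers of $A$. With $B:=A\times_\beta K$, the formula
\[
\langle x,y\rangle_B(t)=\Delta_K(t)^{-1/2}x^*\beta_t(y)
\]
defines an inner product on $A_c$, and the completion is a Hilbert $B$-module
$Z$. The \emph{generalised fixed-point algebra} $A^K:=\K(Z)$ is a completion of
$\E^K(A_c)$, and ${}_{A^K}\langle x,y\rangle=\E^K(xy^*)$. Estimating the norm of
$B$ by the $L^1$-norm gives constants $c_f$ such that
\begin{equation}\label{cf}
\|fa\|_Z\le c_f\|a\|\quad\text{for $f\in C_c(P)$ and $a\in A$.}
\end{equation}
The algebra $A^H$ is defined in the same way. The inclusion of $\E^H(A_c)$
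extends to a nondegenerate homomorphism $A^H\to M(A)$, and we write $\mu^H$ for
its composition with $\bar\mu$; similarly we have $\mu^K$.

The actions $\alpha$ and $\beta$ induce actions on $A^K$ and $A^H$. Put
$E:=A^K\times_\alpha H$ and $D:=A^H\times_\beta K$. The symmetric imprimitivity
theorem of \cite[\S5]{be2} says that $A_c$ completes to an $E$--$D$ Hilbert
bimodule $X$ with
\begin{align*}
{}_E\langle x,y\rangle(s)&=\Delta_H(s)^{-1/2}\,\E^K(x\alpha_s(y^*)),\\
\langle x,y\rangle_D(t)&=\Delta_K(t)^{-1/2}\,\E^H(x^*\beta_t(y)).
\end{align*}
Neither inner product need be full, and we denote by $I$ the ideal of $E$
spanned by the left one. Interchanging $H$ and $K$ replaces $X$ by its dual
$\widetilde X$, via $x\mapsto x^*$. When $A=C_0(P,C)$ with diagonal actions and
both groups act freely on $P$, the algebras $A^K$ and $A^H$ are the induced
algebras of \cite{rae}, and $X$ and $Z$ are the bimodules used in \cite{hr}.

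Let $\Gamma$ be the linear span of the functions
\[
\gamma_{x,y}:s\mapsto\alpha_s(x)y\qquad(x,y\in A_c).
\]
By properness $\Gamma\subset C_c(H,A)$, and so $\Gamma$ lies in the Hilbert
$A$-module $L^2(H,A)$. We say that $\phi$ is \emph{central} if its range lies in
$ZM(A)$. Then $A$ has fibres $A_p$, and the compact stabiliser $H_p$ acts on
$A_p$. An action of a compact group $L$ on $C$ is \emph{saturated} if the
functions $r\mapsto\alpha_r(a)b$ span a uniformly dense subspace of $C(L,C)$;
this agrees with Rieffel's notion (see \cite{dy}).

\begin{thm}\label{main}
Let $(\mu,U)$ be a covariant representation of $(A,K,\beta)$ on $\H$, and let
$\pi$ be the representation $Z\dashind(\mu\times U)$ of $A^K$.
\begin{enumerate}
\item[(a)] $X\dashind(\mu^H\times U)$ is unitarily equivalent to the $I$-part of
$\Reg\pi$.
\item[(b)] $X\dashind(\mu^H\times U)$ is regular if and only if $\Reg\pi$ lives
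on $I$, and then it is equivalent to $\Reg\pi$.
\item[(c)] The conditions in \textup{(b)} hold for every $(\mu,U)$ if and only
if $\Gamma$ is dense in $L^2(H,A)$.
\item[(d)] If $\phi$ is central, then $\Gamma$ is dense in $L^2(H,A)$ if and
only if the action of $H_p$ on $A_p$ is saturated for every $p\in P$, and if and
only if $I=E$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) For $z\in Z$ define $R_z:\H\to\H_\pi=Z\otimes_B\H$ by $R_zh=z\otimes_Bh$.
Then
\[
R_w^*R_z=(\mu\times U)(\langle w,z\rangle_B),\qquad
R_zR_w^*=\pi({}_{A^K}\langle z,w\rangle),
\]
and $R_x\bar\mu(m)=R_{xm}$ for $x\in A_c$ and $m$ in $A_c$ or $C_c(P)$. We have
$\|\alpha_s(x)\|_Z=\|x\|_Z$, and by \eqref{cf} the map $s\mapsto R_{\alpha_s(x)}$
is norm continuous. If $h$ belongs to the dense subspace
$\H_c:=\bar\mu(C_c(P))\H$, then $s\mapsto R_{\alpha_s(x)}h$ has compact support
by properness. For $h,k\in\H_c$ the double integral below has a continuous
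integrand of compact support, and so
\begin{align*}
\int_H(R_{\alpha_s(x)}h\,|\,R_{\alpha_s(y)}k)\,ds
&=\int_H\!\int_K\big(\mu(\alpha_s(y^*\beta_t(x)))U_th\,\big|\,k\big)
\Delta_K(t)^{-1/2}\,dt\,ds\\
&=\big((\mu^H\times U)(\langle y,x\rangle_D)h\,\big|\,k\big).
\end{align*}
Thus, as in the proof of \cite[Theorem~1]{hr}, there is an isometry
$W:X\otimes_D\H\to L^2(H,\H_\pi)$ such that
\begin{equation}\label{W}
W(x\otimes_Dh)(s)=R_{\alpha_s(x)}h\quad\text{for $x\in A_c$ and $h\in\H_c$.}
\end{equation}
The right-hand side is continuous in $h$, uniformly in $s$, so \eqref{W} holds
for every $h\in\H$.

For $x\in X$ put $T_xh:=W(x\otimes_Dh)$, so that
$T_y^*T_x=(\mu^H\times U)(\langle y,x\rangle_D)$. For $x,y\in A_c$ and
$\zeta,\zeta'\in C_c(H,\H_\pi)$ we have
$T_y^*\zeta=\int_HR_{\alpha_r(y)}^*\zeta(r)\,dr$, and hence
\begin{align*}
(T_xT_y^*\zeta\,|\,\zeta')
&=\int_H\!\int_H\big(\pi({}_{A^K}\langle\alpha_s(x),\alpha_r(y)\rangle)\zeta(r)
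\,\big|\,\zeta'(s)\big)\,dr\,ds\\
&=\int_H\!\int_H\big(\pi(\alpha_s({}_{A^K}\langle x,\alpha_r(y)\rangle))\zeta(sr)
\,\big|\,\zeta'(s)\big)\,dr\,ds.
\end{align*}
In other words,
\begin{equation}\label{TT}
T_xT_y^*=(\Reg\pi)({}_E\langle x,y\rangle).
\end{equation}
The range $\M$ of $W$ is the closed span of the ranges of the $T_x$, which is
also the closed span of the ranges of the $T_xT_y^*$. So $\M$ is the space of
the $I$-part of $\Reg\pi$. Moreover,
\[
T_{{}_E\langle x,y\rangle\cdot z}=T_{x\cdot\langle y,z\rangle_D}=T_xT_y^*T_z
=(\Reg\pi)({}_E\langle x,y\rangle)T_z.
\]
Thus $W$ intertwines the two representations in (a) on $I$. Both live on $I$, so
$W$ intertwines them on $E$.

(b) We first observe that
\begin{equation}\label{cyclic}
\M=L^2(H,\H_\pi)\ \text{ if $fT_xh\in\M$ for all $f\in C_c(H)$, $x\in A_c$,
$h\in\H$.}
\end{equation}
Indeed, $\M^\perp$ is $\rho$-invariant, so the continuous functions
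$\rho(f)\zeta$, for $f\in C_c(H)$ and $\zeta\in\M^\perp$, span a dense subspace
of it. Under the hypothesis of \eqref{cyclic}, a continuous function
$\zeta\in\M^\perp$ satisfies $(\zeta(s)\,|\,R_{\alpha_s(x)}h)=0$ for all $s$,
$x$ and $h$, and hence vanishes.

Now suppose that the $I$-part $\Pi$ of $\Reg\pi$ is regular. Then
$\Pi\otimes\lambda$ is equivalent to $\Pi\otimes1$, and therefore lives on $I$.
So the intertwiner $F$ carries $\M\otimes L^2(H)$ into the space of the $I$-part
of $(\Reg\pi)\otimes1$, which is $\M\otimes L^2(H)$. Taking slices, we see that
$\M$ is invariant under multiplication by the coefficient functions of
$\lambda$. These are dense in $C_0(H)$, so \eqref{cyclic} shows that $\Reg\pi$
lives on $I$. The rest of (b) follows from (a).

(c) Suppose that $\Gamma$ is dense. Since
$L^2(H,A)\otimes_A\H\cong L^2(H,\H)$, the functions
$s\mapsto\mu(\gamma_{y,z}(s))h$ span a dense subspace of $L^2(H,\H)$. Fix
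$x\in A_c$, and define a bounded operator $S:L^2(H,\H)\to L^2(H,\H_\pi)$ by
$(S\zeta)(s)=R_{\alpha_s(x)}\zeta(s)$. It carries the function just mentioned to
$T_{xy}\mu(z)h\in\M$, so its whole range lies in $\M$. In particular
$fT_xh=S(f\otimes h)\in\M$, and \eqref{cyclic} applies.

Suppose instead that $\Gamma$ is not dense. Then $\overline\Gamma$ is a proper
submodule of $L^2(H,A)$, and the compact operators with range in
$\overline\Gamma$ form a proper closed right ideal of $\K(L^2(H,A))$. Some state
vanishes on this right ideal, and its GNS representation is induced from a
representation $\eta$ of $A$. For this $\eta$, the functions
$s\mapsto\eta(\gamma_{x,y}(s))h$ do not span a dense subspace of
$L^2(H,\H_\eta)$.

We take $\mu\times U=\Reg\eta$, acting on $L^2(K,\H_\eta)$, and define
\[
\Phi(z\otimes_B\xi):=\int_K\eta(\beta_t(z))\xi(t)\,dt
\quad\text{for $z\in A_c$ and $\xi\in C_c(K,\H_\eta)$.}
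\]
The inner product of $\Phi(z\otimes_B\xi)$ and $\Phi(w\otimes_B\xi')$ is
\[
\int_K\!\int_K\big(\eta(\beta_r(w^*\beta_t(z)))\xi(rt)\,\big|\,\xi'(r)\big)\,dt\,dr
=\big((\Reg\eta)(\langle w,z\rangle_B)\xi\,\big|\,\xi'\big),
\]
and $\Phi$ has dense range, so it is a unitary of $\H_\pi$ onto $\H_\eta$. For
$f\in C_c(K)$ and $x,y\in A_c$, the element $x':=\int_Kf(t)\beta_t(x)\,dt$
belongs to $A_c$, and
\[
\Phi\big(T_x(f\otimes\eta(y)h)(s)\big)=\eta(\gamma_{x',y}(s))h.
\]
The vectors $T_x(f\otimes\eta(y)h)$ span a dense subspace of $\M$, so
$\M\neq L^2(H,\H_\pi)$.

(d) If $I=E$, then $\Gamma$ is dense by (c). Next suppose that $\Gamma$ is
dense. For $\gamma\in C_c(H,A)$ and $f\in C_c(H)$ put
$(\gamma\star f)(s):=\int_H\gamma(sr)f(r)\,dr$. The Cauchy--Schwarz inequality
gives $\|\gamma\star f\|_\infty\le\|\gamma\|_{L^2(H,A)}\|f\|_2$, and
$\gamma_{x,y}\star f=\gamma_{x',y}$ for $x'=\int_Hf(r)\alpha_r(x)\,dr$. So the
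uniform closure of $\Gamma$ contains every $\gamma\star f$, and is therefore
$C_0(H,A)$. Restricting to $H_p$ and passing to the fibre $A_p$ shows that the
action of $H_p$ is saturated.

Finally, suppose that all these actions are saturated. The map
$\Theta(s,p):=(s^{-1}p,p)$ from $H\times P$ to $P\times P$ is proper, and its
nonempty fibres have the form $H_ps_0\times\{p\}$. View $\gamma\in C_c(H,A)$ as
the function $(s,p)\mapsto\gamma(s)(p)\in A_p$, whose norm is upper
semicontinuous. For $f_1,f_2\in C_c(P)$ and $r\in H_p$ we have
\begin{align}
\gamma_{f_1x,f_2y}&=\big((f_1\otimes f_2)\circ\Theta\big)\gamma_{x,y},
\label{module}\\
\gamma_{x,y}(rs_0)(p)&=\alpha_r\big(\alpha_{s_0}(x)(p)\big)\,y(p).\label{fibre}
\end{align}

Let $\gamma(s)=k(s)a$ with $k\in C_c(H)$ and $a\in A_c$. Choose $f\in C_c(P)$
with $0\le f\le1$ and $((f\otimes f)\circ\Theta)\gamma=\gamma$, and let
$\epsilon>0$. By \eqref{fibre} and saturation, for each $w\in P\times P$ there
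is $\gamma_w\in\Gamma$ with $\|\gamma-\gamma_w\|<\epsilon$ on $\Theta^{-1}(w)$.
Since $\Theta$ is a closed map, the same inequality holds on
$\Theta^{-1}(O_w)$ for some open neighbourhood $O_w$ of $w$. By compactness we
can write $f$ as a finite sum of nonnegative functions $f_i\in C_c(P)$ such
that each $\supp f_i\times\supp f_j$ lies in some $O_{w(i,j)}$. Then
\[
\gamma':=\sum_{i,j}\big((f_i\otimes f_j)\circ\Theta\big)\gamma_{w(i,j)}
\]
belongs to $\Gamma$ by \eqref{module}, and is uniformly within $\epsilon$ of
$\gamma$. It is supported in the compact set
$\Theta^{-1}(\supp f\times\supp f)$, which does not depend on $\epsilon$.

The function $s\mapsto\Delta_H(s)^{-1/2}\E^K(\gamma'(s)^*)$ is a sum of left
inner products, and so lies in $I$. Writing $b=b_1b_2^*$ with
$\|b_i\|^2=\|b\|$ and using \eqref{cf}, we find that
$\|\E^K(f'bf')\|_{A^K}\le c_{f'}^2\|b\|$ for $b\in A$ and real
$f'\in C_c(P)$. Letting $\epsilon\to0$, we deduce that $I$ contains
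$s\mapsto\Delta_H(s)^{-1/2}\overline{k(s)}\,\E^K(a^*)$. These functions span a
dense subspace of $E$, so $I=E$.
\end{proof}

\begin{remarks}
When $H$ acts freely the stabilisers are trivial, so (b) and (d) contain
\cite[Theorem~1]{hr}; freeness of $K$ plays no role. For $A=C_0(P)$ and $K$
trivial, the last equivalence in (d) is the known fact that $I=E$ if and only if
the action is free (see \cite{mr}). If $\phi$ is not central but $H$ acts
freely, then $I=E$ for trivial $K$ by \cite[\S2]{be1}; so $\Gamma$ is dense, and
(c) applies for every $K$.

Without centrality, $\Gamma$ can be dense although $I\ne E$. Let $H$ be the
isometry group of $P=\R$, let $u$ be its natural representation on $L^2(\R)$,
and take $A=\K(L^2(\R))$, $\alpha=\Ad u$ and $K$ trivial. Rank-one operators
show that $\Gamma$ is dense provided that the functions
$s\mapsto(u_s\xi\,|\,\xi')$, for $\xi,\xi'\in C_c(\R)$, span a dense subspace of
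$L^2(H)$. Their closed span contains the coefficients of Schwartz functions.
Taking $\hat\xi$ and $\hat\xi'$ supported in half-lines gives coefficients which
vanish on one component of $H$, and whose Fourier transforms on the other are
arbitrary test functions on a half-line. So $\Gamma$ is dense. But if $\chi$ is
the nontrivial character of $H/\R$, then $\int_H\chi(s)(u_s\xi\,|\,\xi')\,ds=0$
for compactly supported $\xi$ and $\xi'$, and so $\id\times\chi u$ vanishes
on $I$.
\end{remarks}

\section{Applications}

\subsection{Systems which preserve regularity}
Let $Z'$ be the module obtained from $Z$ by interchanging $H$ and $K$. It is an
$A^H$--$I_H$ imprimitivity bimodule, where $I_H$ is the ideal of
$A\times_\alpha H$ spanned by the functions
$s\mapsto\Delta_H(s)^{-1/2}x^*\alpha_s(y)$. When $K$ is trivial we have
$I=I_H$. Every representation of $A^H$ is induced via $Z'$ from one which lives
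on $I_H$, so the following extension of \cite[Corollary~6]{hr} describes the
effect of $X$ on all regular representations.

\begin{cor}\label{dual}
Suppose that $(\mu,U)$ is a covariant representation of $(A,H,\alpha)$ which
lives on $I_H$, and let $\pi=Z'\dashind(\mu\times U)$. Then
$X\dashind(\Reg\pi)$ is equivalent to $\mu^K\times U$.
\end{cor}

\begin{proof}
We prove the statement with $H$ and $K$ interchanged, using the notation of
Theorem~\ref{main}. So $\mu\times U$ lives on the ideal spanned by
$\langle Z,Z\rangle_B$. Induction via $\widetilde X$ sees only the $I$-part of a
representation. Hence Theorem~\ref{main}(a) implies that
$\widetilde X\dashind(\Reg\pi)$ is equivalent to the part of $\mu^H\times U$
which lives on the ideal spanned by $\langle X,X\rangle_D$. If $h$ is orthogonal
to this part, then $T_xh=0$ for all $x\in A_c$. The function in \eqref{W} is
continuous, so $R_xh=0$. Thus $h$ is annihilated by $\langle Z,Z\rangle_B$, and
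$h=0$.
\end{proof}

We say that $A$ \emph{preserves regularity} if $X\dashind(\Reg\pi)$ is regular
for every representation $\pi$ of $A^H$. A \emph{coefficient algebra} is a
$C^*$-algebra $C$ with commuting actions $\tau$ of $H$ and $\sigma$ of $K$.
Given one, $A\otimes_{\max}C$ satisfies our standing hypotheses for the diagonal
actions and the map $\phi\otimes1$. The setting of \cite{hr} is that of
$A=C_0(P)$ with an arbitrary coefficient algebra.

\begin{thm}\label{regreg}
The algebra $A\otimes_{\max}C$ preserves regularity for every coefficient
algebra $C$ if and only if every covariant representation of $(A,H,\alpha)$ is
centrally regular.
\end{thm}

For the ``only if'' direction we use coefficients which undo the action of $K$
and detect the commutant.

\begin{lemma}\label{test}
Suppose that $(\mu,U)$ is a covariant representation of $(A,H,\alpha)$ which
lives on $I_H$, and that $C_1$ is a $C^*$-subalgebra of $\mu(A)'$, containing
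$1$, on which $\Ad U$ defines a continuous action. Let $C=C_0(K)\otimes C_1$,
with $\tau=\id\otimes\Ad U$ and $\sigma=\rt\otimes\id$. If $A\otimes_{\max}C$
preserves regularity, then $(\mu,U)$ has a system of imprimitivity which
commutes with $C_1$.
\end{lemma}

\begin{proof}
Define $\nu(a\otimes f\otimes c):=f(e)\mu(a)c$. Then $(\nu,U)$ is covariant. If
$f(e)=1$, then $\nu\times U$ sends the inner product of $x\otimes f\otimes1$ and
$y\otimes f\otimes1$ to $(\mu\times U)(\langle x,y\rangle_{A\times H})$. So
$(\nu,U)$ satisfies the hypothesis of Corollary~\ref{dual} for
$A\otimes_{\max}C$, and hence $(\nu^K,U)$ has a system of imprimitivity $M$. For
$x\in A_c$ and $f\in C_c(K)$,
\[
\nu^K\big(\E^K(x\otimes f\otimes c)\big)=\mu\Big(\int_Kf(t)\beta_t(x)\,dt\Big)c.
\]
Letting $f$ run through an approximate identity shows that $M$ commutes with
$\mu(A)C_1$, and hence with $\mu(A)$ and $C_1$.
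\end{proof}

\begin{proof}[Proof of Theorem~\ref{regreg}]
Suppose that all covariant representations of $(A,H,\alpha)$ are centrally
regular. Let $(\nu,U)$ be a covariant representation of
$(A\otimes_{\max}C,H,\alpha\otimes\tau)$, and let $\mu$ be the associated
representation of $A$. A system of imprimitivity for $(\mu,U)$ with values in
$\mu(A)''$ also commutes with the image of $C$. It therefore commutes with the
ranges of $\nu$ and $\nu^K$. So $(\nu^K,U)$ is regular, and
$A\otimes_{\max}C$ preserves regularity by Corollary~\ref{dual}.

Conversely, suppose that regularity is preserved for every $C$. If $(\mu,U)$
lives on $I_H$, we apply Lemma~\ref{test} to the algebra $C_1$ of all
$c\in\mu(A)'$ for which $s\mapsto U_scU_s^*$ is norm continuous. This is weakly
dense in $\mu(A)'$, so $(\mu,U)$ is centrally regular.

Now let $(\mu,U)$ be arbitrary. We have just shown that the $I_H$-part of
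$\Reg\mu$ is regular. By Theorem~\ref{main}(a) and (b) with $K$ trivial,
$\Reg\mu$ lives on $I_H$, and hence is centrally regular. Multiplication by
$s\mapsto U_s^*$ turns $\Reg\mu$ into $(\mu\otimes1)\times(U\otimes\rho)$. A
system of imprimitivity with values in the centre of $\mu(A)''\otimes1$ has the
form $M\otimes1$, and $M$ makes $(\mu,U)$ centrally regular.
\end{proof}

\subsection{Removing local triviality}
The next result was proved in \cite[Corollaries~5 and~7]{hr} for $A=C_0(P,C)$,
with local triviality needed for every implication which involves (i).

\begin{cor}\label{free}
If $\phi$ is central and $H$ acts freely on $P$, then $A$ preserves regularity.
If $K$ also acts freely, then the following are equivalent for a representation
$\Pi$ of $D$:
\begin{enumerate}
\item[(i)] $\Pi$ is regular;
\item[(ii)] $X\dashind\Pi$ is regular;
\item[(iii)] $\Pi$ is equivalent to $\mu^H\times U$ for some covariant
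representation $(\mu,U)$ of $(A,K,\beta)$.
\end{enumerate}
\end{cor}

When $P$ and $H$ are second countable, one can replace local sections by a Borel
section of $P\to H\backslash P$, as Mackey would. In general we use Gleason's
theorem \cite{gleason}: if $\Omega$ is compact and extremally disconnected, then
every continuous map from $\Omega$ to a compact Hausdorff space $Y_0$ lifts
continuously through every continuous surjection of a compact Hausdorff space
onto $Y_0$.

\begin{lemma}\label{gleason}
Suppose that $H$ acts freely and properly on $P$. Then every covariant
representation $(\nu,U)$ of $(C_0(P),H,\lt)$ is centrally regular.
\end{lemma}

\begin{proof}
Let $q:P\to Y:=H\backslash P$ be the orbit map, and let $\mathcal Z$ be the von
Neumann algebra generated by $\{\bar\nu(f\circ q):f\in C_0(Y)\}$. It lies in
$\nu(C_0(P))''$ and commutes with $U$. The support projections of the operators
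$\bar\nu(f\circ q)$ for $f\in C_c(Y)$ have supremum $1$. So $1$ is an orthogonal
sum of projections in $\mathcal Z$, each dominated by one of these supports, and
it suffices to treat each summand separately. We may therefore assume that
$\mathcal Z=C(\Omega)$ and $\bar\nu(f\circ q)=f\circ\psi$, where $\psi$ is a
continuous map of $\Omega$ into a compact set $Y_0\subset Y$.

The spectrum $\Omega$ of an abelian von Neumann algebra is extremally
disconnected, and because $q$ is open, $Y_0$ is the image of a compact subset of
$P$. Gleason's theorem gives a continuous $c:\Omega\to P$ with $q\circ c=\psi$.

Together, $\nu$ and $\mathcal Z$ define a representation $\kappa$ of
$C_0(P\times\Omega)$ in $\nu(C_0(P))''$, and $(\kappa,U)$ is covariant for the
action of $H$ on the first variable. For $f\in C_0(Y)$ and $g\in C_0(P)$, the
function $(p,w)\mapsto g(p)\big(f(q(p))-f(\psi(w))\big)$ lies in $\ker\kappa$.
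Hence $\kappa$ factors through $C_0(R)$, where $R:=\{(p,w):q(p)=\psi(w)\}$.
Because the action is free and proper, the equation $p=\theta(p,w)c(w)$ defines
a continuous map $\theta:R\to H$, and $\theta(sp,w)=s\theta(p,w)$. Thus
$M(f):=\bar\kappa(f\circ\theta)$ is the required system of imprimitivity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{free}]
If $(\mu,U)$ is a covariant representation of $(A,H,\alpha)$, then
$\bar\mu\circ\phi$ takes values in the centre of $\mu(A)''$. So $(\mu,U)$ is
centrally regular by Lemma~\ref{gleason}, and $A$ preserves regularity by
Theorem~\ref{regreg}. Thus (i) implies (ii).

If $K$ also acts freely, then $X$ is an imprimitivity bimodule by
Theorem~\ref{main}(d). So (ii) says that $\Pi$ is equivalent to some
$\widetilde X\dashind(\Reg\pi)$, and (iii) follows from Corollary~\ref{dual}
with the groups interchanged. Finally, Lemma~\ref{gleason} for $K$ shows that
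each $(\mu,U)$ in (iii) has a system of imprimitivity. This commutes with
$\mu^H(A^H)$, so (iii) implies (i).
\end{proof}

\subsection{A converse to the Mackey machine}
For separable systems we can read off the condition in Theorem~\ref{regreg} from
the primitive ideal space, and one coefficient algebra is enough to test it.

\begin{cor}\label{geometric}
Suppose that $A$ is separable and $H$ is second countable. The following are
equivalent:
\begin{enumerate}
\item[(i)] $A\otimes_{\max}C$ preserves regularity for every coefficient algebra
$C$;
\item[(ii)] $A\otimes C_0(K)$ preserves regularity, where $\tau=\id$ and
$\sigma=\rt$;
\item[(iii)] $H$ acts freely on $\Prim A$, and the orbit space is $T_0$.
\end{enumerate}
If $\phi$ is central, they hold if and only if $H_p$ acts freely on $\Prim A_p$
for every $p\in P$.
\end{cor}

We deduce this from a theorem in which there is no proper action. Until the
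proof of that theorem is complete, $(A,G,\alpha)$ is any system with $A$
separable and $G$ second countable, and $B:=A\times_\alpha G$. The action
$gQ:=\alpha_g(Q)$ on the second countable space $\Prim A$ is jointly continuous.
We call $Q\in\Prim A$ \emph{non-recurrent} if $g_nQ\to Q$ implies $g_n\to e$;
equivalently, $g\mapsto gQ$ is a homeomorphism of $G$ onto the orbit.

\begin{thm}\label{glimm}
The following are equivalent:
\begin{enumerate}
\item[(a)] every covariant representation of $(A,G,\alpha)$ is centrally
regular;
\item[(b)] every irreducible representation of $B$ is regular;
\item[(c)] there is an ideal $I_0$ of $B$ such that no nonzero regular
representation vanishes on $I_0$, and every irreducible representation which
lives on $I_0$ is regular;
\item[(d)] every $Q\in\Prim A$ is non-recurrent;
\item[(e)] $G$ acts freely on $\Prim A$, and the orbit space is $T_0$.
\end{enumerate}
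\end{thm}

That (e) implies (a) is the Mackey machine (compare \cite{green,wil}), and for
commutative $A$ the converse belongs to the circle of ideas in Glimm's theorem
\cite{glimm1}. Dually, (b) says that the dual coaction is pointwise unitary, and
there are related results for type I algebras in \cite{or,lprs}. The new point
is that (b) or (c) implies (d) for arbitrary $A$ and $G$. The model for such a
statement is Kishimoto's theorem that an outer automorphism of a separable
simple $C^*$-algebra moves some irreducible representation \cite{kis}, and
category arguments on pure states are familiar in that subject.

We use the following standard facts from \cite{dix}. The pure states of a
separable $C^*$-algebra form a Polish space in the weak$^*$ topology; the map
from pure states to the spectrum is continuous and open; and irreducible
representations satisfy Kadison's transitivity theorem.

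\begin{lemma}\label{generic}
Let $\Omega\subset B^*$ be the pure state space of a quotient of $B$. There is a
meagre subset $\Omega_0$ of $\Omega$ with the following property: if
$\omega\in\Omega\setminus\Omega_0$ and the GNS representation of $\omega$ is
equivalent to $\Reg\pi$, then $\pi$ is irreducible and $\ker\pi$ is
non-recurrent.
\end{lemma}

\begin{proof}
Put $\epsilon=1/10$, and fix a countable base of compact symmetric
neighbourhoods $N$ of $e$. We begin by attaching to each $N$ a closed subset of
$\Omega$ which measures how concentrated a vector is.

Choose a nonnegative unit vector $\eta\in C_c(G)\subset L^2(G)$ such that
$h(t):=(\lambda_t\eta\,|\,\eta)$ vanishes off $N$; note that $0\le h\le1$. For
$f\in C_c(G,A)$ and any representation $\Pi$, the operator $\Pi(hf)$ is the
compression of $(\Pi\otimes\lambda)(f)$ to $\H_\Pi\otimes\eta$. So $f\mapsto hf$
extends to a contraction $m$ of $B$. The function
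\[
d(\omega):=\|\omega\circ m-\omega\|
\]
is norm continuous and weak$^*$ lower semicontinuous. Hence
$\Omega_N:=\{\omega\in\Omega:d(\omega)\le\epsilon\}$ is closed.

Let $\omega_\xi$ be the state defined by a unit vector $\xi$ in the space of
$\Reg\pi$. Using the intertwiner $F$, we see that $\omega_\xi\circ m$ is the
state defined in $(\Reg\pi)\otimes1$ by $\Xi(s):=\xi(s)\otimes\lambda_s\eta$.
Comparing $\Xi$ with $\xi\otimes\eta$ gives
\begin{equation}\label{upper}
d(\omega_\xi)\le2\sup\{\|\lambda_s\eta-\eta\|:s\in\supp\xi\}.
\end{equation}
If $\Reg\pi$ is irreducible, Kaplansky's density theorem allows us to test
$\omega_\xi\circ m-\omega_\xi$ on the projection $p_\xi$ onto $\C\xi$. This
gives
\[
1-d(\omega_\xi)\le\|(p_\xi\otimes1)\Xi\|^2
=\int_G\!\int_Gh(t^{-1}s)\|\xi(s)\|^2\|\xi(t)\|^2\,ds\,dt.
\]
Since $h\le1_N$, it follows that for irreducible $\Reg\pi$,
\begin{equation}\label{lower}
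d(\omega_\xi)\le\epsilon\ \Longrightarrow\
\|1_{tN}\xi\|^2\ge1-\epsilon\ \text{ for some $t\in G$.}
\end{equation}

Let $\mathcal U$ be a countable norm-dense set of unitaries in the unitisation
$B^+$. Each map $\omega\mapsto\omega^u:=\omega(u^*\cdot u)$ is a homeomorphism
of $\Omega$, and the boundary of $\Omega_N$ is nowhere dense. So
\[
\Omega_0:=\{\omega:\omega^u\in\partial\Omega_N\text{ for some $N$ and some
$u\in\mathcal U$}\}
\]
is meagre. Suppose that $\omega\notin\Omega_0$ has GNS representation
$\Pi=\Reg\pi$. Then $\pi$ is irreducible because $\Pi$ is, and all vector states
of $\Pi$ belong to $\Omega$. Fix $N$ and a unit vector $v\in\H_\pi$.

By \eqref{upper} there is a unit vector $\xi_0$ supported in $N$ with
$d(\omega_{\xi_0})<\epsilon$. By Kadison's theorem there is $u\in\mathcal U$
such that $\omega^u=\omega_{\xi_1}$ for a unit vector $\xi_1$ as close to
$\xi_0$ as we please. We arrange that $d(\omega_{\xi_1})<\epsilon$ and
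$\|1_{G\setminus N}\xi_1\|<\epsilon$. Because $\omega\notin\Omega_0$, the state
$\omega_{\xi_1}$ lies in the interior of $\Omega_N$. The functions
$s\mapsto\pi(k(s))v$ with $k\in C_c(G,A)$ are dense in $L^2(G,\H_\pi)$, so there
is a unit vector $\xi(s)=\pi(k(s))v$ such that
\begin{equation}\label{xi}
\omega_\xi\in\operatorname{int}\Omega_N\quad\text{and}\quad
\|1_{G\setminus N}\xi\|<\epsilon.
\end{equation}

Now suppose that $\ker(\pi\circ\alpha_{r_n})\to\ker\pi$. We claim that
$r_n\in N^4$ for large $n$. Since $N$ is arbitrary, this will prove the Lemma.
If the claim fails, we may assume that $r_n\notin N^4$ for all $n$.

Because the map from pure states to $\widehat A$ is open, there are unit vectors
$v_n$ such that the states $\varphi_n:=(\pi(\alpha_{r_n}(\cdot))v_n\,|\,v_n)$
converge to $\varphi:=(\pi(\cdot)v\,|\,v)$. Put
\[
\xi_n(s):=\pi\big(\alpha_{r_n}(k(r_n^{-1}s))\big)v_n.
\]
For $f\in C_c(G,A)$ and a Borel set $S\subset G$, the substitution
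$s\mapsto r_ns$ gives
\begin{align*}
(\Pi(f)\xi_n\,|\,\xi_n)&=\varphi_n\Big(\int_G\!\int_G
k(s)^*\alpha_s(f(t))k(st)\Delta_G(t)^{1/2}\,dt\,ds\Big),\\
\|1_{r_nS}\,\xi_n\|^2&=\varphi_n\Big(\int_Sk(s)^*k(s)\,ds\Big).
\end{align*}
The same formulas hold with $\xi$, $\varphi$ and $e$ in place of $\xi_n$,
$\varphi_n$ and $r_n$. Hence
\begin{equation}\label{xin}
(\Pi(b)\xi_n\,|\,\xi_n)\to\omega_\xi(b)\ \text{ for $b\in B^+$},\qquad
\lim_n\|1_{G\setminus r_nN}\,\xi_n\|<\epsilon.
\end{equation}

Passing to a subsequence, we may assume that $\xi_n\to\xi_\infty$ weakly. If
$\Pi(b)\xi=0$, then $\|\Pi(b)\xi_n\|\to0$ by \eqref{xin}, and so
$\Pi(b)\xi_\infty=0$. By Kadison's theorem, $\xi_\infty=c\xi$ for some $c\in\C$.
Since $N\cap r_nN=\emptyset$, \eqref{xi} and \eqref{xin} give
$|c|=\lim|(\xi_n\,|\,\xi)|\le2\epsilon$. The vectors $\zeta_n:=\xi+\xi_n$
satisfy
\[
(\Pi(b)\zeta_n\,|\,\zeta_n)\to(2+2\operatorname{Re}c)\,\omega_\xi(b)
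\quad\text{for $b\in B^+$.}
\]
Thus $\lim\|\zeta_n\|^2\ge2-4\epsilon$, and the pure states defined by
$\zeta_n/\|\zeta_n\|$ converge to $\omega_\xi$. By \eqref{xi} they eventually
lie in $\Omega_N$, and then \eqref{lower} gives $t_n\in G$ with
\[
\|1_{t_nN}\zeta_n\|^2\ge(1-\epsilon)\|\zeta_n\|^2.
\]
Because $r_n\notin N^4$, the set $t_nN$ cannot meet both $N$ and $r_nN$. So
\eqref{xi} and \eqref{xin} give $\limsup\|1_{t_nN}\zeta_n\|\le1+\epsilon$. We
conclude that $(1+\epsilon)^2\ge(1-\epsilon)(2-4\epsilon)$, that is,
$1.21\ge1.44$. This contradiction proves the claim.
\end{proof}

\begin{lemma}\label{orbit}
If $Q'\in\Prim A$ is non-recurrent and $\overline{GQ}=\overline{GQ'}$, then
$Q\in GQ'$.
\end{lemma}

\begin{proof}
Choose sequences with $g_nQ'\to Q$ and $k_nQ\to Q'$. Since $Q'$ is
non-recurrent, it has an open neighbourhood $O$ such that $\{g:gQ'\in O\}$ is
relatively compact. Fix $j$ with $k_jQ\in O$. Then $k_jg_nQ'\in O$ for large
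$n$, so we may assume that $g_n$ converges, say to $g$. Now the constant
sequence $Q'=g_n^{-1}(g_nQ')$ converges to $g^{-1}Q$. Replacing $Q$ by $g^{-1}Q$
and $k_n$ by $k_ng$, we may assume that $Q\in\overline{\{Q'\}}$.

Every open set which contains $k_nQ$ then contains $k_nQ'$. So $k_nQ'\to Q'$,
and $k_n\to e$. Hence $Q=k_n^{-1}(k_nQ)\to Q'$, which says that
$Q'\in\overline{\{Q\}}$. Since $\Prim A$ is $T_0$, we have $Q=Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{glimm}]
It is clear that (a) implies (b), and (b) gives (c) with $I_0=B$.

Assume (c). For an open set $O\subset\Prim A$, let $J_O$ be the invariant ideal
of $A$ corresponding to $GO$, and view $J_O\times G$ as an ideal of $B$. If
$\pi$ is irreducible, then $\Reg\pi$ lives on $J_O\times G$ when
$\ker\pi\in GO$, and vanishes on $J_O\times G$ otherwise.

Let $Q=\ker\pi_0$ with $\pi_0$ irreducible, and let $\Omega$ be the pure state
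space of $B_0:=B/\ker(\Reg\pi_0)$. If $Q\in O$, then the faithful representation
$\Reg\pi_0$ of $B_0$ lives on the image of $J_O\times G$, so this image is an
essential ideal. Hence the states in $\Omega$ which are nonzero on $J_O\times G$
form a dense open set. By (c), those which are nonzero on $I_0$ form a nonempty
open set. So Baire's theorem gives $\omega\in\Omega$, outside the set $\Omega_0$
of Lemma~\ref{generic}, which is nonzero on $I_0$ and on $J_O\times G$ for all
$O$ in a countable neighbourhood base at $Q$.

By (c), the GNS representation of $\omega$ is equivalent to some $\Reg\pi$, and
by Lemma~\ref{generic}, $Q':=\ker\pi$ is primitive and non-recurrent. We have
$Q'\in GO$ for every neighbourhood $O$ of $Q$, so $Q\in\overline{GQ'}$. If $O'$
is an open neighbourhood of $Q'$, then $\Reg\pi$ is nonzero on $J_{O'}\times G$.
So is $\Reg\pi_0$, because $\Reg\pi$ factors through $B_0$, and hence
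$Q\in GO'$. Thus $Q'\in\overline{GQ}$. Lemma~\ref{orbit} now shows that
$Q\in GQ'$, so $Q$ is non-recurrent. This proves (d).

If (d) holds, then the action is free, and by Lemma~\ref{orbit} distinct orbits
have distinct closures. This is (e).

Finally, assume (e). The Borel space $\Prim A$ is standard \cite{effros}, and
countably many invariant open sets separate the orbits. Burgess's theorem says
that a Borel action of a Polish group on a standard Borel space whose orbits are
countably separated has a Borel transversal $T$ (see \cite{burgess} and
\cite[\S18]{kechris}). By freeness, $(g,Q)\mapsto gQ$ is a Borel bijection of
$G\times T$ onto $\Prim A$, and hence a Borel isomorphism. So there is a Borel
map $\theta:\Prim A\to G$ with $\theta(gQ)=g\theta(Q)$.

Let $(\mu,U)$ be a covariant representation; by passing to cyclic summands we
may assume that $\H_\mu$ is separable. There is a unique projection-valued
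measure $e_\mu$ on $\Prim A$ which assigns to the open set of each ideal $J$ the
projection onto the closed span of $\mu(J)\H_\mu$ (see \cite{glimm2} or
\cite[Appendix~G]{wil}). Its values lie in the centre of $\mu(A)''$, and
uniqueness gives $U_ge_\mu(S)U_g^*=e_\mu(gS)$. Thus
$M(f):=\int f\circ\theta\,de_\mu$ makes $(\mu,U)$ centrally regular, and we have
proved (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{geometric}]
Theorems~\ref{glimm} and~\ref{regreg} show that (iii) implies (i), and (i)
implies (ii) trivially. Assume (ii). By Lemma~\ref{test} with $C_1=\C$, every
representation which lives on $I_H$ is regular. By \eqref{W} and \eqref{TT} with
$K$ trivial, no nonzero regular representation vanishes on $I_H$. So condition
(c) of Theorem~\ref{glimm} holds with $I_0=I_H$, and (iii) follows.

If $\phi$ is central, there is a continuous equivariant map $\Prim A\to P$ with
fibres $\Prim A_p$. So $H$ acts freely on $\Prim A$ if and only if each $H_p$
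acts freely on $\Prim A_p$. It remains to see that every $Q\in\Prim A_p$ is then
non-recurrent. Suppose that $s_nQ\to Q$. Then $s_np\to p$, so by properness
every subsequence of $(s_n)$ has a further subsequence which converges to some
$s\in H_p$. Along it, $Q=s_n^{-1}(s_nQ)\to s^{-1}Q$, and so $sQ\subset Q$. Hence
$s^jQ\subset sQ$ for all $j\ge1$. Since $H_p$ is compact, $e$ lies in the
closure of $\{s^j:j\ge1\}$, and therefore $Q\subset sQ$. Thus $sQ=Q$ and $s=e$.
It follows that $s_n\to e$.
\end{proof}

\begin{remarks}\label{last}
When $K$ is trivial, condition (ii) of Corollary~\ref{geometric} says that $A$
itself preserves regularity. There is also no need for coefficients when
$A=C_0(P)$. To see this, note that the proof of necessity in
Theorem~\ref{main}(c) used only $\mu\times U=\Reg\eta$, for which
$\mu^H\times U=\Reg(\eta^H)$. So $\Gamma$ is dense whenever $A$ preserves
regularity. Combining this with Theorem~\ref{main}(d) and Corollary~\ref{free},
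we find that $C_0(P)$ preserves regularity if and only if $H$ acts freely
on $P$.

In general the coefficients cannot be omitted. Take $P$ to be a point,
$A=M_2(\C)$, and let $H=\mathbb Z/2$ act by
$\Ad\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. This action is
saturated but fixes the unique point of $\Prim A$. So the conclusion of
\cite[Theorem~1]{hr} holds although no action is free, and for trivial $K$
regularity is not preserved. But if $K=\mathbb Z/2$ acts by
$\Ad\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, then
$A^K\cong\C^2$ and $H$ interchanges the summands. Every representation of $E$ is
then regular, and $A$ preserves regularity.

Thus, for a single algebra $A$, preservation of regularity is not a property of
the action of $H$ alone, and we have no geometric criterion for it when $K$ is
arbitrary. Nor have we found a geometric form of the condition in
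Theorem~\ref{regreg} for general non-separable systems.
\end{remarks}

\begin{thebibliography}{99}

\bibitem{burgess} J. P. Burgess, \emph{A selection theorem for group actions},
Pacific J. Math. \textbf{80} (1979), 333--336.

\bibitem{be1} A. Buss and S. Echterhoff, \emph{Universal and exotic generalized
fixed-point algebras for weakly proper actions and duality}, Indiana Univ. Math.
J. \textbf{63} (2014), 1659--1701; arXiv:1304.5697.

\bibitem{be2} A. Buss and S. Echterhoff, \emph{Imprimitivity theorems for weakly
proper actions of locally compact groups}, Ergodic Theory Dynam. Systems
\textbf{35} (2015), 2412--2457; arXiv:1305.5100.

\bibitem{dy} K. De Commer and M. Yamashita, \emph{A construction of finite index
$C^*$-algebra inclusions from free actions of compact quantum groups}, Publ.
Res. Inst. Math. Sci. \textbf{49} (2013), 709--735.

\bibitem{dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

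\bibitem{effros} E. G. Effros, \emph{A decomposition theory for representations
of $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{107} (1963), 83--106.

\bibitem{gleason} A. M. Gleason, \emph{Projective topological spaces}, Illinois
J. Math. \textbf{2} (1958), 482--489.

\bibitem{glimm1} J. Glimm, \emph{Locally compact transformation groups}, Trans.
Amer. Math. Soc. \textbf{101} (1961), 124--138.

\bibitem{glimm2} J. Glimm, \emph{Families of induced representations}, Pacific
J. Math. \textbf{12} (1962), 885--911.

\bibitem{green} P. Green, \emph{The local structure of twisted covariance
algebras}, Acta Math. \textbf{140} (1978), 191--250.

\bibitem{hkrw} A. an Huef, S. Kaliszewski, I. Raeburn and D. P. Williams,
\emph{Naturality of symmetric imprimitivity theorems}, Proc. Amer. Math. Soc.
\textbf{141} (2013), 2319--2327; arXiv:1103.4111.

\bibitem{hr} A. an Huef and I. Raeburn, \emph{Regularity of induced
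representations and a theorem of Quigg and Spielberg}, Math. Proc. Cambridge
Philos. Soc. \textbf{133} (2002), 249--259; arXiv:math/0009249.

\bibitem{hrw} A. an Huef, I. Raeburn and D. P. Williams, \emph{A symmetric
imprimitivity theorem for commuting proper actions}, Canad. J. Math. \textbf{57}
(2005), 983--1011; arXiv:math/0202046.

\bibitem{kas} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov
conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{kechris} A. S. Kechris, \emph{Classical descriptive set theory},
Springer, New York, 1995.

\bibitem{kis} A. Kishimoto, \emph{Outer automorphisms and reduced crossed
products of simple $C^*$-algebras}, Comm. Math. Phys. \textbf{81} (1981),
429--435.

\bibitem{lprs} M. B. Landstad, J. Phillips, I. Raeburn and C. E. Sutherland,
\emph{Representations of crossed products by coactions and principal bundles},
Trans. Amer. Math. Soc. \textbf{299} (1987), 747--784.

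\bibitem{mr} D. Marelli and I. Raeburn, \emph{Proper actions which are not
saturated}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2273--2283.

\bibitem{or} D. Olesen and I. Raeburn, \emph{Pointwise unitary automorphism
groups}, J. Funct. Anal. \textbf{93} (1990), 278--309.

\bibitem{qs} J. C. Quigg and J. Spielberg, \emph{Regularity and hyporegularity
in $C^*$-dynamical systems}, Houston J. Math. \textbf{18} (1992), 139--152.

\bibitem{rae} I. Raeburn, \emph{Induced $C^*$-algebras and a symmetric
imprimitivity theorem}, Math. Ann. \textbf{280} (1988), 369--387.

\bibitem{wil} D. P. Williams, \emph{Crossed products of $C^*$-algebras}, Amer.
Math. Soc., Providence, 2007.

\end{thebibliography}

\end{document}
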